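\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\Lch}{L\Omega^{ch}_{Y\hookrightarrow X}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The chiral Illusie--Bhatt theorem by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malikov and Schechtman proved that the derived chiral De Rham complex of a locally
complete intersection computes its singular cohomology. We prove this with no operator
product computations and no superconformal structure. Counting the oscillators with suitable
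signs makes the differential triangular, and the positive conformal weights are then acyclic
by the polynomial Poincar\'e lemma. In weight zero a substitution reduces the
Illusie--Bhatt isomorphism to Hartshorne's comparison theorem.
\end{abstract}

\maketitle

\section{introduction}

By a theorem of Grothendieck \cite{Gr}, the singular cohomology of a smooth complex variety can be
computed from its algebraic differential forms. For a singular scheme $Y$ embedded in a smooth
variety $X$ there are two substitutes for these forms: Hartshorne's completion of
$\Omega^\bullet_X$ along $Y$ \cite{H}, and Illusie's Hodge-completed derived De Rham complex
$L\Omega^\bullet_Y$. They have the same cohomology. This is due to Illusie
\cite[VIII.2.2.8]{Ill} for locally complete intersections and to Bhatt \cite{Bh} for all $Y$.

For a locally complete intersection $Y\hookrightarrow X$, Malikov and Schechtman \cite{MS}
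constructed a derived chiral De Rham complex $\Lch$, whose part of conformal weight $0$ is
$L\Omega^\bullet_Y$. Their main result, \cite[Theorem 2.2.7]{MS}, is that projecting to weight $0$
gives
\[
\BH^\bullet(Y,\Lch)\iso H^\bullet(Y,\BC).
\]
The purpose of this note is to give a simpler proof. We do not discuss the module categories
studied in the second part of \cite{MS}, which are independent of this result.

The differential of $\Lch$ is the sum of a De Rham part $d^{ch}_{DR}$ and a Koszul part
$\partial^{ch}$. The proof in \cite{MS} introduces two currents $L$ and $G$ of the $N=2$
superconformal algebra and obtains from the Wick theorem the identities
$[G_{(1)},d^{ch}_{DR}]=L_{(1)}$ and $[G_{(1)},\partial^{ch}]=0$, the second of which rests on a
cancellation between the two terms of $\partial^{ch}$. It then identifies $L_{(1)}$ with the
weight operator and appeals to Illusie's theorem.

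We replace these computations by one observation. The fields that occur in $\partial^{ch}$
include only one member of each conjugate pair. Give their oscillators degree $+1$, the conjugate
oscillators degree $-1$, and the zero modes degree $0$. Then $d^{ch}_{DR}$ preserves the degree,
and every term of $\partial^{ch}$ that involves an oscillator raises it. On the associated graded
complex the oscillators therefore split off as a tensor factor, which is a polynomial De Rham
complex independent of the equations of $Y$. This proves the theorem
(sect.~\ref{positive}). Separately, a few lines of commutative algebra identify the weight $0$ part
with Hartshorne's complex (sect.~\ref{zero}), so the theorems of Illusie and Bhatt need not be
assumed either.

The closest earlier argument is that of Malikov, Schechtman and Vaintrob for the smooth case. Their
Theorem 2.4 in \cite{MSV} has two proofs. The second uses $G$ and is the one extended in \cite{MS},
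as well as in \cite[Theorem 5.10]{HZ}. The first removes the oscillators by the Poincar\'e lemma, and
we borrow this step. Finite filtrations of the weight spaces also appear in \cite{MSV}. What we add
is the signed count, which lets the first proof work in the presence of $\partial^{ch}$. The result
in weight $0$ is Illusie's. Its proof below cancels a Koszul generator against its total
differential, a familiar device; see \cite[\S 9]{Ka} for an analytic instance.

\section{derived chiral de rham complex}

\subsection{The local model.}
This section contains only definitions, taken from \cite[2.1--2.2]{MS} and written out in modes as
in \cite[1.4, 1.5, 3.1--3.3]{MSV}. Polynomial rings, brackets and tensor products obey the sign
rule, and repeated indices $i$, $a$ are summed over.

\subsubsection{ }\label{classical}
Let $R$ be the ring of functions on a smooth affine variety with coordinates $x_1,\dots,x_N$. This
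means that the forms $\phi_i=d_{DR}x_i$ are a basis of $\Omega^1_R$; the dual basis of vector fields
is $\{\partial_{x_i}\}$. Let $f_1,\dots,f_r\in R$ be a regular sequence, and let
$R[\xi_1,\dots,\xi_r]$, $\xi_a\mapsto f_a$, be its Koszul algebra. The completed De Rham algebra of
the latter is
\[
B=R[\phi_1,\dots,\phi_N,\xi_1,\dots,\xi_r][[\xi^*_1,\dots,\xi^*_r]].
\]
Here $\phi_i$, $\xi_a$, $\xi_a^*$ have total degrees $1$, $-1$, $0$, and the differential is
$d_B=d_{DR}+\partial$, where
\[
d_{DR}=\phi_i\partial_{x_i}+\xi^*_a\partial_{\xi_a},\qquad
\partial=f_a\partial_{\xi_a}-(\partial_{x_i}f_a)\,\phi_i\,\partial_{\xi^*_a}.
\]

\subsubsection{ }\label{fock}
Let $y$ run over the letters $x_i,\phi_i,\xi_a,\xi^*_a$. We call $y$ and $\partial_y$
{\em conjugate}. Let $F$ be the polynomial ring over $\BC$ in the {\em oscillators}
\[
y\md{-m},\quad \partial_y\md{-m},\qquad m\geq1,
\]
which have the parity of $y$ and conformal weight $m$. The vertex algebra denoted by
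$\Omega^{ch}_{K(R,\vec f)}$ in \cite{MS} has underlying space
\[
V=F\otimes_\BC B=\bigoplus_{n\geq0}V[n],\qquad V[n]=F[n]\otimes_\BC B,
\]
where $n$ is the conformal weight. In particular $V[0]=B$. The generating fields are
\[
y(z)=\sum_{m\in\BZ}y\md{m}z^{-m},\qquad
\partial_y(z)=\sum_{m\in\BZ}\partial_y\md{m}z^{-m-1}.
\]
The zero modes act on $B$, as $y$ and $\partial_y$. The other modes act on $F$. A negative mode
multiplies by the oscillator of the same name, and a positive mode differentiates with respect to
the conjugate oscillator:
\[
\partial_y\md{m}=\frac{\partial}{\partial(y\md{-m})},\qquad
y\md{m}=\mp\frac{\partial}{\partial(\partial_y\md{-m})},\qquad m\geq1,
\]
with the minus sign for even $y$. The field of a function $g\in R$ is its Taylor series
\begin{equation}\label{taylor}
g(z)=\sum_{\alpha\in\BZ_{\geq0}^N}\frac1{\alpha!}
\prod_{j=1}^N\Bigl(\sum_{m\neq0}x_j\md{m}z^{-m}\Bigr)^{\alpha_j}\otimes\partial_x^\alpha g .
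\end{equation}

\subsubsection{ }\label{differential}
The differential of $V$ is $d=d^{ch}_{DR}+\partial^{ch}$, where
\begin{align}
d^{ch}_{DR}&=\Res_z\bigl(\phi_i(z)\partial_{x_i}(z)+\xi^*_a(z)\partial_{\xi_a}(z)\bigr),
\label{ddr}\\
\partial^{ch}&=\Res_z\bigl(f_a(z)\partial_{\xi_a}(z)
-(\partial_{x_i}f_a)(z)\,\phi_i(z)\,\partial_{\xi^*_a}(z)\bigr).\label{koszul}
\end{align}
The factors of each product supercommute, so no normal ordering is involved. When the residues are
expanded in modes, only finitely many monomials act nontrivially on a given vector, and each of them
preserves the conformal weight. The monomials that contain no nonzero mode add up to
$1\otimes d_{DR}$ in (\ref{ddr}) and to $1\otimes\partial$ in (\ref{koszul}).

\subsection{The global version.}

\subsubsection{ }\label{global}
Let $X$ be a smooth complex variety and $Y\hookrightarrow X$ a locally complete intersection. Cover
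$Y$ by open sets $\Spec R\subset X$ that have coordinates and on which the ideal of $Y$ is generated
by a regular sequence. The complex $\Lch$ is defined by gluing the corresponding complexes $V$ and
restricting to $Y$ \cite[2.2.3--2.2.6]{MS}. The gluing preserves the conformal weight. Thus
\[
\Lch=\bigoplus_{n\geq0}\Lch[n]
\]
as a complex, and the stalks of $\Lch[n]$ are filtered colimits of complexes $V[n]$.

In weight $0$ the gluing maps, and the homotopies between them, are the ones induced on the algebras
$B$ by $R$-linear maps and homotopies of Koszul algebras. So $\Lch[0]$ is the Hodge-completed De Rham
complex of the Koszul resolutions of $\mathcal O_Y$. This is the dg form of Illusie's complex, and as
in \cite{MS} we identify it with $L\Omega^\bullet_Y$. The identification serves only to name the
middle term in the following statement.

\begin{thm}[Malikov--Schechtman]\label{main}
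The projection $\Lch\to\Lch[0]$ is a quasiisomorphism, and it induces isomorphisms
\[
\BH^\bullet(Y,\Lch)\iso\BH^\bullet(Y,L\Omega^\bullet_Y)\iso H^\bullet(Y,\BC).
\]
\end{thm}

The first arrow is treated in sect.~\ref{positive}. The second is quoted in \cite{MS} from Illusie
and Bhatt, and a reader who grants it may skip sect.~\ref{zero}, where we derive such an isomorphism
directly.

\section{the cohomology: a degree count}

\subsection{Positive weights.}\label{positive}

\subsubsection{ }
Separating the zero modes from the others in (\ref{ddr}) gives
$d^{ch}_{DR}=\delta\otimes1+1\otimes d_{DR}$, where
\[
\delta=\sum_{m\neq0}\bigl(\phi_i\md{-m}\partial_{x_i}\md{m}
+\xi^*_a\md{-m}\partial_{\xi_a}\md{m}\bigr).
\]
By sect.~\ref{fock}, $\delta$ is the derivation of $F$ that matches the oscillators in pairs as
follows and kills the second member of each pair:
\begin{equation}\label{table}
\begin{array}{r|ll}
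+1\;&\;x_i\md{-m}\mapsto\phi_i\md{-m},\quad&
\partial_{\xi^*_a}\md{-m}\mapsto-\partial_{\xi_a}\md{-m},\\[4pt]
-1\;&\;\partial_{\phi_i}\md{-m}\mapsto\partial_{x_i}\md{-m},\quad&
\xi_a\md{-m}\mapsto\xi^*_a\md{-m}.
\end{array}
\end{equation}
Define a grading of $V$, the {\em charge}, by assigning $+1$ to the oscillators of the top row, $-1$
to those of the bottom row, and $0$ to all of $B$.

\begin{lem}\label{acyclic}
The complex $(V[n],d)$ is acyclic for every $n>0$.
\end{lem}

{\em Proof.} Conjugate letters lie in different rows of (\ref{table}). Hence a nonzero mode of a
letter in the top row raises the charge by $1$: it either multiplies by a variable of charge $+1$ or
differentiates with respect to a variable of charge $-1$. By (\ref{taylor}) and (\ref{koszul}), only
letters of the top row occur in $\partial^{ch}$. Therefore
\[
d=\delta\otimes1+1\otimes d_B+(\text{terms that raise the charge}),
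\]
and the first two summands preserve the charge. The charges in $V[n]$ lie between $-n$ and $n$. So
the subspaces of charge $\geq c$ form a finite filtration of $V[n]$ by subcomplexes, with associated
graded complex
\[
(F[n],\delta)\otimes_\BC(B,d_B).
\]
It remains to see that $F[n]$ is acyclic, and this is the Poincar\'e lemma. Indeed, by (\ref{table})
the complex $F$ is a tensor product of complexes $\BC[v,\delta v]$, finitely many of which contribute
to a given weight. Each has cohomology $\BC\cdot1$, since $\delta(v^k)=kv^{k-1}\delta v$ for even $v$
and $\delta(v(\delta v)^k)=(\delta v)^{k+1}$ for odd $v$. By the K\"unneth formula
$H(F)=\BC\cdot1=F[0]$. $\qed$

\subsubsection{ }\label{first-arrow}
The kernel of the projection in Theorem~\ref{main} is $\bigoplus_{n>0}\Lch[n]$. Direct sums and
filtered colimits are exact, so its stalks are acyclic by Lemma~\ref{acyclic}. The projection is
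therefore a quasiisomorphism, and the first arrow of the theorem is an isomorphism.

\subsection{Weight zero.}\label{zero}

\subsubsection{ }\label{epsilon}
Let $\widehat R$ be the $(f_1,\dots,f_r)$-adic completion of $R$, and let
$\widehat\Omega^\bullet_R=\widehat R[\phi_1,\dots,\phi_N]$ be the completed De Rham complex. Give $B$
the $(\xi^*)$-adic topology and define a continuous map of $\Omega^\bullet_R$-algebras
\[
\epsilon:B\to\widehat\Omega^\bullet_R,\qquad \xi_a\mapsto0,\quad\xi^*_a\mapsto-f_a.
\]
It commutes with the differentials, because $d_B\xi_a=\xi_a^*+f_a$ and $d_B\xi^*_a=-d_{DR}f_a$.

\begin{lem}\label{formal}
The map $\epsilon$ is a quasiisomorphism.
\end{lem}

{\em Proof.} Filter both sides by the degree in the $\phi_i$. The filtrations are finite, and
$\operatorname{gr}\epsilon$ is a sum of shifted copies of
\[
\bigl(R[[\xi^*]][\xi],\,u_a\partial_{\xi_a}\bigr)\to\widehat R,\qquad u_a=\xi^*_a+f_a.
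\]
Before completion this map is the Koszul resolution of $R=R[u]/(u)$ over the polynomial ring
$R[u]=R[\xi^*]$. Completion at the ideal $(\xi^*)$ is exact on finitely generated modules over this
noetherian ring. It turns $R$ into $\widehat R$, since $\xi^*_a$ acts on $R$ as $-f_a$. $\qed$

\subsubsection{ }
The maps $\epsilon$ commute strictly with the gluing, because $\widehat\Omega^\bullet_R$ vanishes in
negative degrees. Indeed, any continuous map of dg $\Omega^\bullet_R$-algebras
$B\to\widehat\Omega^\bullet_R$ must kill $\xi_a$, hence $d_B\xi_a$, and so it equals $\epsilon$.
Likewise $\epsilon$ kills the homotopies of sect.~\ref{global}: these are continuous
$\Omega^\bullet_R$-linear derivations of degree $-1$, and they send $\xi_a$ and $\xi_a^*$ to negative
degrees. Lemma~\ref{formal} thus gives a quasiisomorphism
\[
\Lch[0]\to\widehat\Omega^\bullet_X,
\]
where $\widehat\Omega^\bullet_X$ is the formal completion of $\Omega^\bullet_X$ along $Y$.

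Hartshorne's comparison theorem \cite[Ch.~IV, Theorem 1.1]{H} states that for any closed subscheme
$Y$ of a smooth complex variety $X$, the hypercohomology $\BH^\bullet(Y,\widehat\Omega^\bullet_X)$ is
naturally isomorphic to the singular cohomology $H^\bullet(Y,\BC)$ of the analytic space of $Y$. This
gives the second isomorphism and completes the proof of Theorem~\ref{main}. $\qed$

\subsection{Two remarks.}

\subsubsection{ }
It matters that the zero modes have charge $0$. One cannot deduce Lemma~\ref{acyclic} from the smooth
case just by taking $d^{ch}_{DR}$-cohomology first in the bicomplex, since after completion that
spectral sequence need not converge to the cohomology of $d$. For example, let $R=\BC[x]$ and
$f=x(x-1)$. Then $H(B,d_{DR})=\BC$, whereas $H(B,d_B)=\BC^2$ by Lemma~\ref{formal}. The charge leaves
$B$ and its completion untouched and filters only the finite-dimensional space $F[n]$.

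\subsubsection{ }
Neither lemma uses the regularity of $f_1,\dots,f_r$. Moreover, Lemma~\ref{acyclic} uses only the list
of letters in $\partial^{ch}$, not its coefficients or signs. The same proof applies to any
differential $d^{ch}_{DR}+\Res_z w(z)$, where $w$ is an element of degree $1$ and conformal weight $1$
in the vertex subalgebra generated by $R$ and the $\phi_i$, $\partial_{\xi_a}$, $\partial_{\xi_a^*}$.

\end{document}
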